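\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lh}{L^{\rightarrow}}
\newcommand{\Lv}{L^{\uparrow}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\title{Coalescence Time of Geodesics in Poisson Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two semi-infinite geodesics with a common direction in Poisson last passage percolation, started at distance $k$. We find an exact formula for the distribution of their coalescence time $T_k$. We then prove that $T_k/k^{3/2}$ converges in distribution, and we express the limit law through the extended Airy kernel.
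\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Last passage percolation (LPP) is a basic model of random geometry in the Kardar--Parisi--Zhang (KPZ) class. Over a distance $t$, passage times fluctuate on the scale $t^{1/3}$ and the optimal paths, called geodesics, wander on the scale $t^{2/3}$ \cite{BDJ,Joh}. Geodesics with a common direction merge and form a tree \cite{Wut,CP}.

The simplest statistic of this tree is the time that two branches need to meet. For exponential weights, Pimentel \cite{Pim} showed that it is at least of order $k^{3/2}$ when the branches start at distance $k$. He also described a conjectural limit law through a variational problem. Tail estimates with the sharp exponent $-2/3$ were obtained in \cite{BSS,Zha,SS}. The geodesic tree of the directed landscape \cite{DOV,DV} was constructed in \cite{RV,BuSS}. To our knowledge, the distribution of the coalescence time has not been computed in any LPP model, either at finite size or in the limit.

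In this paper we compute it for Poisson LPP, at every finite size and under the KPZ scaling.

\subsection{Poisson last passage percolation and the coalescence time}
Let $\mathcal P$ be a Poisson point process of intensity one on $\R^2$. For $v\le w$ coordinatewise, let $L(v,w)$ be the maximal size of an increasing chain of points of $\mathcal P$ in $(v_1,w_1]\times(v_2,w_2]$. A chain of this size is a \emph{geodesic}. The $i$-th points of all geodesics from $v$ to $w$ form an antichain, and the leftmost points of these antichains form the \emph{leftmost geodesic}.

As $m\to\infty$, the leftmost geodesic from $(-m,-m)$ to a fixed point $v$ converges almost surely to a semi-infinite geodesic $\gamma_v$. Any two of these differ in finitely many points; see Proposition \ref{known}.

\begin{defin}
For $k>0$, the coalescence time is the depth of the lowest point that belongs to only one of the two geodesics:
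\[
T_k:=\max\{|y|:(x,y)\in\gamma_{(0,0)}\,\triangle\,\gamma_{(k,0)}\},\qquad \max\varnothing:=0.
\]
\end{defin}

The maps $(x,y)\mapsto(\theta x,y/\theta)$ preserve the law of $\mathcal P$. They reduce every other direction in the open third quadrant to the diagonal one.

\subsection{Main results}
\begin{thm}\label{finite}
For all $k,t>0$,
\begin{equation}
\Pb(T_k\le t)=\int_0^\infty\sum_{n,n'\ge0}\big(D_0(n,n')-D_1(n,n')\big)\,dx,
\end{equation}
where $D_0$ and $D_1$, which also depend on $x,k,t$, are the bordered Fredholm determinants of Definition \ref{defD}.
\end{thm}

\begin{thm}\label{limit}
For every $\kappa>0$,
\begin{equation}
\lim_{t\to\infty}\Pb\big(T_{2\kappa t^{2/3}}\le t\big)=F(\kappa):=2\int_{\R^3}\varrho_\kappa(u,r_1,r_2)\,du\,dr_1\,dr_2,
\end{equation}
where $\varrho_\kappa$ is the nonnegative function of Definition \ref{defLimit}. The function $F$ is convex, with $F(0+)=1$ and $F(\infty)=0$. Consequently $T_k/k^{3/2}$ converges in distribution as $k\to\infty$. The limit is supported on $(0,\infty)$ and has the continuous distribution function $\tau\mapsto F\big(\tfrac12\tau^{-2/3}\big)$.
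\end{thm}

The integrand has a probabilistic meaning. On the event $\{T_k\le t\}$, consider the first point of the common geodesic below depth $t$. The variable $u$ is its rescaled abscissa, and $r_1,r_2$ are the rescaled numbers of points on the two geodesics above it. We show that $2\varrho_\kappa$ is the limiting joint density of these three quantities on that event.

We expect $F$ to describe coalescence in the directed landscape and in the other models of the KPZ class. We do not prove this, and we do not extract tail asymptotics from the formula.

We now recall the closest exact results. The position of a \emph{single} geodesic has a known law in several geometries: see \cite{MQR,Sch} for the point-to-line case, \cite{Liu} for the point-to-point case, and \cite{PS,MT} for the stationary case. These laws do not determine whether two geodesics meet. For two directed polymers with nearby endpoints, moments of the non-crossing probability were studied by the replica method in \cite{DLD}. In the directed landscape, the existence of disjoint geodesics was related to gaps between the top lines of the Airy line ensemble in \cite{DZ,Dau}. That relation motivates our use of the gaps between the rows of a partition.

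\subsection{Our strategy}
We follow the method by which Zeng \cite{Zeng} computed stationary passage times in half-space LPP. There, the stationary boundary is realized by special rows of an integrable model, with parameters whose product tends to one. The corner weights, one of which diverges, are removed by a shift argument, and the formula is continued analytically to the singular parameters. The method goes back to \cite{BR,FS,BFO}. It was developed further in \cite{OZ,ZZ}. We apply it to an event about the geometry of two geodesics.

First, a Palm formula expresses $\Pb(T_k\le t)$ through a model with one special row and one special column. The relevant event is that neither of them improves the passage time to either of two endpoints.

Second, we read this event off the RSK shape of the model. It is a difference of two events. One concerns the first row of the shape, and its probability is given by the usual shift. The other also requires that the second row never touches the third between the two endpoints. We handle it by a second shift, which lowers the first two rows together.

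Finally, we continue to the stationary parameters and apply Wick's theorem. The divergent contributions cancel because an anticommutator vanishes, and what remains is suitable for asymptotic analysis.

\subsection{Outline}
Section 2 fixes notation, and Section 3 defines the functions in the two theorems. Section 4 reduces coalescence to an event in the stationary model. Section 5 contains the shift argument. Section 6 carries out the continuation and proves Theorem \ref{finite}. Section 7 proves Theorem \ref{limit}. Appendix A checks the formulas in small cases.

\section{Basic notations}

For a partition $\nu$, write $\bar\nu=(\nu_2,\nu_3,\dots)$. We write $\mu\prec\nu$ if $\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$. Schur functions are always taken in the Plancherel specialization,
\[
s_{\nu/\mu}(x)=\frac{x^{|\nu/\mu|}}{|\nu/\mu|!}\dim(\nu/\mu),
\]
where $\dim(\nu/\mu)$ counts the ways to grow $\mu$ into $\nu$ one box at a time.

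Our kernels act on a space $\mathcal X=(\{1\}\times I_1)\cup(\{2\}\times I_2)$. Here $I_1,I_2$ are half-lines in $\R$ or in a lattice, bounded below. We call the first coordinate of a point its \emph{time}. The first argument of a kernel $K$ may also be one of three extra labels $f_1,f_2,f_3$, and the second one of three extra labels $g_1,g_2,g_3$. The labels $f_1,g_2,g_3$ have time $1$, and $g_1,f_2,f_3$ have time $2$. The \emph{bordered Fredholm determinant} is
\begin{equation}\label{Det}
\Det(K)_{\mathcal X}:=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\mathcal X^m}
\det\big[K(p,q)\big]_{\substack{p\in(f_1,f_2,f_3,\xi_1,\dots,\xi_m)\\ q\in(g_1,g_2,g_3,\xi_1,\dots,\xi_m)}}\,d\xi_1\cdots d\xi_m .
\end{equation}
On a lattice the integrals are sums. Set $r(\xi)=r$ for $\xi=(i,r)\in\mathcal X$, and $r(p)=0$ for an extra label.

\begin{lem}\label{had}
Suppose that
\begin{equation}\label{bound}
|K(p,q)|\le Ce^{-3r(p)-3r(q)}+C\,\one\{p\text{ has time }2,\ q\text{ has time }1\}.
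\end{equation}
Then the $m$-th integrand in \eqref{Det} is at most $C_1^{m+3}(m+3)^{(m+3)/2}\prod_ie^{-2r(\xi_i)}$ in absolute value. The constant $C_1$ depends only on $C$ and on a lower bound for $I_1\cup I_2$.
\end{lem}

\begin{proof}
For a point $\xi$ of time $1$, multiply its row by $e^{r(\xi)}$ and its column by $e^{-r(\xi)}$. Do the opposite for points of time $2$. The determinant is unchanged, and all entries are now bounded by $C_1e^{-r(p)-r(q)}$. Apply Hadamard's inequality.
\end{proof}

\section{Definition of the distribution functions}

\subsection{Finite time distribution}
Fix $x,k,t\ge0$, and put $x_1=x$ and $x_2=x'=x+k$. Define $\varphi_i,\widetilde\varphi_i$ on $\Z$ by
\begin{equation}\label{phi}
\sum_y\varphi_i(y)z^y=e^{x_i(z-1)-t(z^{-1}-1)},\qquad
\sum_y\widetilde\varphi_i(y)z^y=e^{t(z-1)-x_i(z^{-1}-1)}.
\end{equation}
These are Bessel functions up to elementary factors. They decay faster than exponentially as $|y|\to\infty$, and each has total sum one. Let
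\begin{equation}\label{K}
K\big((i,y),(j,y')\big)=
\begin{cases}
\sum_{l\ge1}\varphi_i(y+l)\widetilde\varphi_j(y'+l),& i\le j,\\[2pt]
-\sum_{l\le0}\varphi_i(y+l)\widetilde\varphi_j(y'+l),& i>j.
\end{cases}
\end{equation}
Let $N_k$ be a Poisson variable of mean $k$. Multiplying the generating functions gives
\begin{equation}\label{poisson}
\sum_{l\in\Z}\varphi_2(y+l)\widetilde\varphi_1(y'+l)=\Pb(N_k=y-y').
\end{equation}
So the second line of \eqref{K} equals the expression in the first line minus $\Pb(N_k=y-y')$.

\begin{defin}\label{defD}
For $n,n'\ge0$ and $\varepsilon\in\{0,1\}$, take as extra labels the formal sums of points
\begin{equation}
\begin{aligned}
f_1&=(1,n+\varepsilon)-(1,n+\varepsilon-1),& f_2&=(2,n'),& f_3&=\textstyle\sum_{y<n'}(2,y),\\
g_1&=(2,n'+\varepsilon)-(2,n'+\varepsilon-1),& g_2&=(1,n),& g_3&=\textstyle\sum_{y<n}(1,y).
\end{aligned}
\end{equation}
Extend $K$ to them bilinearly; the resulting sums converge absolutely. We set
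\[
D_\varepsilon(n,n'):=\Det(K)_{\mathcal X},\qquad \mathcal X=(\{1\}\times\Z_{\ge n})\cup(\{2\}\times\Z_{\ge n'}).
\]
\end{defin}

\subsection{Asymptotic limit}
Fix $\kappa>0$ and $u,r_1,r_2,s_1,s_2\in\R$. Put $u_1=u$, $u_2=u+\kappa$ and
\[
\Ai_u(r)=e^{2u^3/3+ur}\Ai(r+u^2).
\]
Let $W$ be a centered Gaussian variable of variance $2\kappa$, with distribution function $G$. Let $f_2=(2,r_2)$ and $g_2=(1,r_1)$. To each row $p$ and each column $q$ we attach a function of $l>0$:
\begin{equation}
\begin{aligned}
\alpha_{(i,r)}(l)&=\Ai_{u_i}(r+l),&\alpha_{f_1}(l)&=\Ai'_{u_1}(s_1+l),&\alpha_{f_3}(l)&=1-\int_{r_2+l}^\infty\Ai_{u_2},\\
\beta_{(j,r)}(l)&=\Ai_{-u_j}(r+l),&\beta_{g_1}(l)&=\Ai'_{-u_2}(s_2+l),&\beta_{g_3}(l)&=1-\int_{r_1+l}^\infty\Ai_{-u_1}.
\end{aligned}
\end{equation}
For $(p,q)\ne(f_3,g_3)$ define
\begin{equation}
\widetilde K(p,q)=\int_0^\infty\alpha_p(l)\beta_q(l)\,dl-
\begin{cases}
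G'(r-r'),&p=(2,r),\ q=(1,r'),\\
G(r_2-r'),&p=f_3,\ q=(1,r'),\\
G(r_1-r),&p=(2,r),\ q=g_3,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
The remaining entry is
\begin{equation}
\widetilde K(f_3,g_3)=\int_0^\infty\big(\alpha_{f_3}(l)\beta_{g_3}(l)-1\big)\,dl-r_1+\E(W+r_1-r_2)^+ .
\end{equation}
On points, $\widetilde K$ is the extended Airy kernel up to a shift and a conjugation.

\begin{defin}\label{defLimit}
Let $\mathcal X=(\{1\}\times[r_1,\infty))\cup(\{2\}\times[r_2,\infty))$ and $\mathcal D(u;r_1,r_2;s_1,s_2):=\Det(\widetilde K)_{\mathcal X}$. We set
\[
\varrho_\kappa(u,r_1,r_2):=(\partial_{r_1}+\partial_{r_2})\,\mathcal D(u;r_1,r_2;s_1,s_2)\big|_{s_1=r_1,\,s_2=r_2}.
\]
\end{defin}

The function $\mathcal D$ is smooth. Indeed, translate the integration variables so that $\mathcal X$ does not depend on $r_1,r_2$. Then the entries of $\widetilde K$ and their derivatives satisfy \eqref{bound} locally uniformly, and Lemma \ref{had} allows termwise differentiation.

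\section{Coalescence and the stationary model}

\subsection{The stationary model}
Place a Poisson process of \emph{sources} of rate $\theta$ on the horizontal axis, independently of the points of $\mathcal P$ above the axis. Let $h_0$ be its right-continuous counting function, with $h_0(0)=0$. For $v$ above the axis, let
\begin{equation}\label{var}
h(v)=\max_{z\le v_1}\big[h_0(z)+L((z,0),v)\big].
\end{equation}
The \emph{exit point} $Z(v)$ is the smallest maximizer. It is a source, because the second term is nonincreasing in $z$. We take $\theta=1$ unless stated otherwise.

We use the following known results.

\begin{prop}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] \cite{Wut,CP} Fix $v,v'\in\R^2$. Almost surely, in any bounded set the leftmost geodesic from $w_m=(-m,-m)$ to $v$ agrees with $\gamma_v$ for all large $m$, and $\gamma_v\triangle\gamma_{v'}$ is finite. The limit of $L(w_m,(z,0))-L(w_m,(0,0))$, as a function of $z$, is the counting function of a rate one Poisson process.
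\item[(b)] \cite{CG05,CP} For $\theta=1$, the function $y\mapsto h(0,y)$ is the counting function of a rate one Poisson process.
\item[(c)] \cite{CG06} For $\theta=1$, the families $t^{-2/3}Z(t,t)$ and $t^{-1/3}(h(t,t)-2t)$, $t\ge1$, are tight.
\item[(d)] \cite{FM} Let $\theta_-<\theta_+$. Take as two sets of sources the departures and the services of a stationary $M/M/1$ queue with arrival rate $\theta_-$ and service rate $\theta_+$, run along the axis in the appropriate direction. They are Poisson processes of rates $\theta_-$ and $\theta_+$. Let $h^-,h^+$ be the solutions of \eqref{var} built from them and the same $\mathcal P$. Then the joint law of the increments of $h^-,h^+$ along a horizontal line does not depend on its height.
\end{enumerate}
\end{prop}

Part (a) is usually stated for the lowest geodesic, and our version is its reflection in the diagonal. The exit point bound in \cite{CG06} is one-sided; the other side follows from (b), reflection and translation invariance.

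We also use the standard consequence of path crossing that, for $x\le x'$,
\begin{equation}\label{quad}
z\mapsto L((z,0),(x',t))-L((z,0),(x,t))\quad\text{is nondecreasing on }(-\infty,x].
\end{equation}
From now on, $v=(t,t)$ and $v'=(t+k,t)$.

\begin{lem}\label{exit}
We have $\Pb(T_k\le t)=\Pb(Z(v)=Z(v'))$.
\end{lem}

\begin{proof}
Translate the starting points of the two geodesics to $v$ and $v'$. Then $T_k\le t$ holds exactly when $\gamma_v$ and $\gamma_{v'}$ have the same highest point below the axis.

The abscissa of the highest point below the axis of a geodesic from $w_m$ to $v$ maximizes $L(w_m,(z,0))+L((z,0),v)$. The smallest maximizer arises in this way, since the first term jumps there. The $i$-th point of the leftmost geodesic is both the leftmost and the highest among all $i$-th points. So the leftmost geodesic realizes the smallest maximizer.

Take for $h_0$ the limit in Proposition \ref{known}(a). It depends only on the points below the axis. By coalescence and planarity, its increments on any bounded interval agree with those of $L(w_m,(\cdot,0))$ for large $m$. Hence $Z(v)$ is the abscissa of the highest point of $\gamma_v$ below the axis, and likewise for $v'$. Distinct points of $\mathcal P$ have distinct abscissae, so the lemma follows.
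\end{proof}

\subsection{From exit points to a special row and column}
We now work in the positive quadrant. Put Poisson \emph{sinks} of rate $a$ on the vertical axis and Poisson sources of rate $b$ on the horizontal axis, independently of each other and of $\mathcal P$. Write $L(w)=L((0,0),w)$. Let $\Lv(w)$ be the passage time when a chain may begin with any number of sinks, and let $\Lh(w)$ be the one when it may begin with sources. Both are at least $L(w)$. Define
\begin{equation}
E(n,n')=\big\{\Lv=\Lh=L=n\text{ at }(x,t),\quad \Lv=\Lh=L=n'\text{ at }(x',t)\big\}.
\end{equation}
We write $\Pb_{a,b}$ for the law of this model.

\begin{prop}\label{palm}
For every nonnegative measurable $f$, writing $Z=Z(v)$,
\[
\E\Big[\one_{Z(v)=Z(v')}\,f\big(t-Z,\,L((Z,0),v),\,L((Z,0),v')\big)\Big]
=\int_0^\infty\sum_{n,n'\ge0}f(x,n,n')\,\Pb_{1,1}(E(n,n'))\,dx .
\]
\end{prop}

\begin{proof}
Write the left side as a sum over the sources and apply the Mecke formula. After a translation, we must add a source at the origin and ask that it be the exit point of both $(x,t)$ and $(x',t)$.

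Let $w$ be one of these two points, and let $h$ be the solution without the added source. With the added source, the value of the bracket in \eqref{var} at $z=0$ is $1+L(w)$. Its maximum over $z\ge0$ is $1+\Lh(w)$. Splitting chains at the vertical axis shows that its maximum over $z<0$ is
\[
\max_{0\le y\le t}\big[h(0,y)+L((0,y),w)\big]=\Lv(w),
\]
where the sinks are the jumps of $h(0,\cdot)$. By Proposition \ref{known}(b) these sinks form a rate one Poisson process. They depend only on the left half-plane.

The origin is the smallest maximizer if and only if $1+L(w)>\Lv(w)$ and $L(w)\ge\Lh(w)$. All these values are integers, so this says that $\Lv(w)=\Lh(w)=L(w)$.
\end{proof}

The same representation and \eqref{quad} show that, as functions of $x$,
\begin{equation}\label{mono}
(\Lh-L)(x,t)\ \text{ is nondecreasing},\qquad(\Lv-L)(x,t)\ \text{ is nonincreasing}.
\end{equation}
The first statement holds for every configuration of sources. We use the second only when $a=1$.

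\section{Finite time distribution}

\subsection{The inhomogeneous model}
Assume $a,b>0$ and $ab<1$. Add an independent weight $\omega$ at the origin, with $\Pb(\omega=j)=(1-ab)(ab)^j$. This weight explodes at the stationary point $a=b=1$.

Encode the configuration in $[0,x']\times[0,t]$ by a matrix. Column $0$ is the vertical axis and row $0$ is the horizontal axis. The other columns and rows correspond to the positive abscissae and ordinates of the points, in increasing order. We consider four RSK shapes:
\begin{itemize}
\item $\nu(z)$, the shape of the columns with abscissa at most $z$;
\item $\mu(z)$, the shape of the same columns without column $0$;
\item $\mu'$, the shape of the whole matrix without row $0$;
\item $\lambda$, the shape of the whole matrix without row $0$ and column $0$.
\end{itemize}
Their first rows are
\begin{equation}\label{rows}
\begin{aligned}
\nu_1(z)&=\omega+\max(\Lh,\Lv)(z,t),&\mu_1(z)&=\Lh(z,t),\\
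\mu_1'&=\Lv(x',t),&\lambda_1&=L(x',t).
\end{aligned}
\end{equation}
Put $\mathcal Z=e^{x't+at+bx'}$.

\begin{lem}\label{rsk}\leavevmode
\begin{enumerate}
\item[(i)] Fix $\mu\prec\nu$, $\mu'\prec\nu'$, and a chain that grows $\nu$ into $\nu'$ one box at a time. The probability that $\mu(x)=\mu$, that $\nu(\cdot)$ follows this chain on $[x,x']$, and that the third shape equals $\mu'$, is
\[
\frac{1-ab}{\mathcal Z}\;s_\mu(x)\,a^{|\nu/\mu|}\;\frac{k^{|\nu'/\nu|}}{|\nu'/\nu|!}\;b^{|\nu'/\mu'|}\,s_{\mu'}(t).
\]
\item[(ii)] We have $\nu_2(x')=\min(\mu_1(x'),\mu_1')+\max(\mu_2(x'),\mu_2')-\lambda_1$.
\item[(iii)] Suppose that $\nu(z)$ gains a box in row $i$ at some $z>0$. If $i\ge2$ and $\mu_{i-1}(z-)=\nu_i(z-)$, then $\mu(z)$ gains a box in row $i-1$. Otherwise it gains a box in row $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a matrix with $M_1$ columns in $(0,x]$, $M_2$ columns in $(x,x']$, and $M_3$ rows other than row $0$. Its probability is
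\[
\frac{1-ab}{\mathcal Z}\,a^{\text{sum of column }0}\,b^{\text{sum of row }0}\,\frac{x^{M_1}}{M_1!}\frac{k^{M_2}}{M_2!}\frac{t^{M_3}}{M_3!}.
\]
RSK maps these matrices bijectively to pairs of tableaux of equal shape in which only the letter $0$ may repeat. One tableau records the columns and the other records the rows.

Deleting column $0$, or row $0$, corresponds to deleting the zeros from the respective tableau and rectifying by jeu de taquin \cite[Chapter 7, Appendix 1]{Sta}. Rectification can be carried out by switching the zeros past the other letters, one letter at a time \cite{BSSt}. This is a bijection from tableaux of shape $\nu$ to pairs consisting of a shape $\mu\prec\nu$ and a standard tableau of shape $\mu$. We apply it to the column tableau restricted to $[0,x]$ and to the whole row tableau. This gives (i).

When the letter of the column at $z$ is switched, the zeros occupy the horizontal strip $\nu(z-)/\mu(z-)$. The letter moves up one row if a zero lies directly above it, which happens exactly when $\mu_{i-1}(z-)=\nu_i(z-)$. Otherwise it moves left past the zeros in its own row. This gives (iii).

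By Greene's theorem, shapes are invariant under rotation of the matrix by a half turn. After this rotation the origin is the last cell, and (ii) is the local rule for RSK growth diagrams \cite[Section 4.1]{Kra}.
\end{proof}

\subsection{Decomposition of the event}
Define
\begin{equation}
\begin{aligned}
\mathcal A&=\{\mu_1(x)=\nu_1(x)=n,\ \ \mu_1'=\nu_1(x')=n'\},\\
\mathcal B&=\mathcal A\cap\{\mu_2(x)<\nu_2(x),\ \ \nu_2(z)>\nu_3(z)\text{ for all }z\in[x,x'],\ \ \mu_2'<\nu_2(x')\}.
\end{aligned}
\end{equation}

\begin{lem}\label{event}
We have $\mathcal A\subset\{\omega=0\}$ and $E(n,n')\cap\{\omega=0\}=\mathcal A\setminus\mathcal B$.
\end{lem}

\begin{proof}
By \eqref{rows}, $E(n,n')\cap\{\omega=0\}\subset\mathcal A\subset\{\omega=0\}$. Assume from now on that $\mathcal A$ holds.

While $\mu_1=\nu_1$, the first case of Lemma \ref{rsk}(iii) cannot occur with $i=2$. It would require $\nu_1=\nu_2$, and then no box can be added to the second row. Hence $\mu_1=\nu_1$ on all of $[x,x']$.

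The difference $e=\nu_2-\mu_2$ always satisfies $0\le e\le\nu_2-\nu_3$. On $[x,x']$ it changes only when a box is added to the third row while $e=\nu_2-\nu_3$, and it then drops by one. Therefore
\[
e(x')=\min\Big(e(x),\ \min_{z\in[x,x']}\big(\nu_2(z)-\nu_3(z)\big)\Big).
\]
So $\mathcal B$ holds if and only if $\max(\mu_2(x'),\mu_2')<\nu_2(x')$. Since $\mu_1(x')=\mu_1'=n'$, Lemma \ref{rsk}(ii) turns this condition into $\lambda_1<n'$.

On $E(n,n')$ we have $\lambda_1=n'$, so $\mathcal B$ fails. Conversely, suppose that $\mathcal B$ fails. Then $\Lv=\Lh=L=n'$ at $(x',t)$. The first part of \eqref{mono} gives $L(x,t)=\Lh(x,t)=n$. Finally, $L(x,t)\le\Lv(x,t)\le\nu_1(x)=n$. Thus $E(n,n')$ holds.
\end{proof}

\subsection{Shift argument}
For $\varepsilon\in\{0,1\}$ define
\begin{equation}\label{S}
\begin{aligned}
A_\varepsilon(\nu;x,a)&=\sum_{\eta\prec\bar\nu}a^{|\bar\nu/\eta|}\,s_{(\nu_1+\varepsilon,\eta)}(x),\\
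S_\varepsilon(n,n')&=\sum_{\nu_1=n,\ \nu'_1=n'}A_\varepsilon(\nu;x,a)\,s_{\nu'/\nu}(k)\,A_\varepsilon(\nu';t,b).
\end{aligned}
\end{equation}
We set $S_\varepsilon=0$ if an argument is negative.

\begin{prop}\label{shift}
For $ab<1$,
\begin{equation}\label{shiftEq}
\mathcal Z\,\Pb(\mathcal A\mid\omega=0)=S_0(n,n'),\qquad
\mathcal Z\,\Pb(\mathcal B\mid\omega=0)=ab\,S_1(n-1,n'-1).
\end{equation}
The difference of these two quantities is $\mathcal Z\,\Pb_{a,b}(E(n,n'))$.
\end{prop}

\begin{proof}
Both events force $\omega=0$, so conditioning removes the factor $1-ab$ in Lemma \ref{rsk}(i). Summing over $\mu=(\nu_1,\eta)$, over $\mu'=(\nu_1',\eta')$ and over chains gives the first identity.

On $\mathcal B$, subtract one from each of the first two rows of $\nu(z)$. This is a weight preserving bijection from chains with $\nu_2>\nu_3$ throughout to arbitrary chains. Let $\nu^\circ$ be the lowered shape at $x$. The conditions $\mu\prec\nu$, $\mu_1=\nu_1$ and $\mu_2<\nu_2$ say exactly that $\mu=(\nu^\circ_1+1,\eta)$ with $\eta\prec\overline{\nu^\circ}$. In that case $|\nu/\mu|=1+|\overline{\nu^\circ}/\eta|$. So the sum over $\mu$ is $aA_1(\nu^\circ;x,a)$. The sum over $\mu'$ is treated in the same way, and the second identity follows.

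The last claim follows from Lemma \ref{event}, because $E(n,n')$ is independent of $\omega$.
\end{proof}

\section{Analytic continuation and the Fredholm determinant}

\subsection{Continuation to the stationary parameters}
Conditioned on $\omega=0$, the model makes sense for all $a,b>0$. On $\mathcal A$ there are at most $n$ sinks and at most $n'$ sources. So the left sides in \eqref{shiftEq} are polynomials in $a,b$. The right sides are polynomials too, since a horizontal strip has no more boxes than the first row. Hence Proposition \ref{shift} extends to $a=b=1$, which we assume from now on. In particular,
\begin{equation}\label{mass}
\sum_{n,n'}S_\varepsilon(n,n')\le\mathcal Z,\qquad\varepsilon=0,1,
\end{equation}
because the events $\mathcal A$ for different $(n,n')$ are disjoint.

\subsection{Reformulation as a Fredholm determinant}
\begin{prop}\label{wick}
For $a=b=1$ and $n,n'\ge0$, we have $S_\varepsilon(n,n')=\mathcal Z\,D_\varepsilon(n,n')$.
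\end{prop}

\begin{proof}
We use the infinite wedge formalism \cite{Oko,OR}. Let $\psi_y$ and $\psi_y^*$ create and annihilate a particle at $y\in\Z$. Put $\psi(z)=\sum_y\psi_yz^y$ and $\psi^*(z)=\sum_y\psi^*_yz^{-y}$. The state $|\nu\rangle$ has particles at $\nu_i-i+1$, and $|\nu\rangle_-$ has particles at $\nu_i-i$. Thus $|\nu\rangle=\psi_{\nu_1}|\bar\nu\rangle_-$. On both kinds of states define
\[
\Gamma_x|\nu\rangle=\sum_\mu s_{\nu/\mu}(x)|\mu\rangle,\qquad\Lambda|\nu\rangle=\sum_{\mu\prec\nu}|\mu\rangle.
\]
These operators commute with each other. They satisfy the following relations and their adjoints:
\begin{equation}\label{comm}
\begin{gathered}
\Gamma_x\psi(z)=e^{xz}\psi(z)\Gamma_x,\qquad\Gamma_x\psi^*(z)=e^{-xz}\psi^*(z)\Gamma_x,\\
\psi_y\Lambda=\Lambda(\psi_y-\psi_{y-1}),\qquad\Gamma_x\Gamma_t^*=e^{xt}\Gamma_t^*\Gamma_x .
\end{gathered}
\end{equation}
We first work with formal power series in $x,k,t$. Only finitely many terms then contribute to each coefficient of the matrix elements below.

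\emph{Step 1: an operator formula.} Let $\Pi_n$ be the projection onto states with no particle in $[n,\infty)$. On the span of the states $|\nu\rangle$, the operator $\Pi_n\psi_n^*$ sends $|\nu\rangle$ to $|\bar\nu\rangle_-$ if $\nu_1=n$, and to zero otherwise. Also $A_\varepsilon(\nu;x,1)=\langle\varnothing|\Gamma_x\psi_{\nu_1+\varepsilon}\Lambda|\bar\nu\rangle_-$. Hence
\begin{equation}\label{op}
S_\varepsilon(n,n')=\langle\varnothing|\,\Gamma_x\psi_{n+\varepsilon}\Lambda\,\Pi_n\psi_n^*\;\Gamma_k\;\psi_{n'}\Pi_{n'}\,\Lambda^*\psi^*_{n'+\varepsilon}\Gamma_t^*\,|\varnothing\rangle .
\end{equation}

\emph{Step 2: removal of the special row and column.} Put $\chi_y=\psi_y-\psi_{y-1}$ and $\Psi^*=\sum_{y\in\Z}\psi_y^*$. The covector $\langle\varnothing|\Lambda$ is the sum over all one-row partitions, so it equals ${}_-\langle\varnothing|\Psi^*$. By \eqref{comm}, $\Psi^*\Gamma_x=e^x\Gamma_x\Psi^*$.

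The operators $\Psi^*$ and $\chi_y$ anticommute, because their anticommutator is $1-1=0$. Moreover $\Psi^*\Pi_n=\Pi_n\Psi^*_{<n}$, where $\Psi^*_{<n}=\sum_{y<n}\psi^*_y$. Therefore
\[
\langle\varnothing|\Gamma_x\psi_{n+\varepsilon}\Lambda\Pi_n
=e^x\,{}_-\langle\varnothing|\Gamma_x\Psi^*\chi_{n+\varepsilon}\Pi_n
=-e^x\,{}_-\langle\varnothing|\Gamma_x\,\chi_{n+\varepsilon}\Pi_n\Psi^*_{<n}.
\]
The modes $y\ge n$, which produce the pole at $ab=1$, have disappeared. Apply the adjoint identity to the right end of \eqref{op}. This gives
\begin{equation}\label{op2}
S_\varepsilon(n,n')=e^{x+t}\,{}_-\langle\varnothing|\,\Gamma_x\;\chi_{n+\varepsilon}\Pi_n\Psi^*_{<n}\psi_n^*\;\Gamma_k\;\psi_{n'}\Psi_{<n'}\Pi_{n'}\chi^*_{n'+\varepsilon}\;\Gamma^*_t\,|\varnothing\rangle_- .
\end{equation}

\emph{Step 3: Wick's theorem.} Expand both projections using
\[
\Pi_n=\sum_{m\ge0}\frac{(-1)^m}{m!}\sum_{y_1,\dots,y_m\ge n}\psi_{y_1}\cdots\psi_{y_m}\psi^*_{y_m}\cdots\psi^*_{y_1}.
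\]
Assign time $1$ to the fermions on the left of $\Gamma_k$, and time $2$ to those on its right. Within each time, all creation operators stand to the left of all annihilation operators.

Commute $\Gamma_x$ and $\Gamma_k$ to the right and $\Gamma_t^*$ to the left. This produces a factor $e^{x't}$. At time $i$ it makes the replacements
\[
\psi_y\mapsto e^{x_i-t}\sum_m\varphi_i(y-m)\psi_m,\qquad
\psi_y^*\mapsto e^{t-x_i}\sum_m\widetilde\varphi_i(y-m)\psi^*_m .
\]
The state $|\varnothing\rangle_-$ occupies the sites $m\le-1$. So the signed contraction of $\psi_y$ at time $i$ with $\psi^*_{y'}$ at time $j$ is $e^{x_i-x_j}K((i,y),(j,y'))$.

The six fermions outside the projections in \eqref{op2} correspond, in order, to the labels $f_1,g_3,g_2,f_2,f_3,g_1$. This is an even permutation of $f_1,g_1,f_2,g_2,f_3,g_3$. Wick's theorem therefore gives the determinants in \eqref{Det}, with a plus sign. The factors $e^{x_i-x_j}$ contribute $e^{(x+2x')-(2x+x')}=e^k$. The total prefactor is $e^{x+t+x't+k}=\mathcal Z$.

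This proves the identity of formal series. The series $S_\varepsilon$ has nonnegative coefficients and converges everywhere by \eqref{mass}. By \eqref{poisson}, the kernel satisfies \eqref{bound} locally uniformly in complex $x,k,t$. So the series defining $D_\varepsilon$ converges locally uniformly by Lemma \ref{had}. Both sides are entire functions with the same Taylor coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Propositions \ref{shift} and \ref{wick},
\begin{equation}\label{local}
\Pb_{1,1}(E(n,n'))=D_0(n,n')-D_1(n-1,n'-1),
\end{equation}
where $D_1$ is zero if an argument is negative. By \eqref{mass}, each of the two terms is nonnegative and summable over $n,n'$. So we may shift the summation indices in the second term. The theorem now follows from Lemma \ref{exit} and Proposition \ref{palm} with $f=1$.
\end{proof}

\section{Asymptotic analysis}

Fix $\kappa>0$, put $\sigma=t^{1/3}$, and use the scaling
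\begin{equation}\label{scale}
k=2\kappa\sigma^2,\qquad x=t+2u\sigma^2,\qquad n=x+t+\sigma r_1,\qquad n'=x'+t+\sigma r_2 .
\end{equation}
A point $(i,y)$ is identified with $(i,r)$ through $y=x_i+t+\sigma r$. All estimates are uniform for $u,r_1,r_2$ in compact sets.

\subsection{Asymptotic limit of the kernel}
Write $\nabla\varphi(y)=\varphi(y)-\varphi(y-1)$.

\begin{lem}\label{bessel}
Let $m\in\{0,1,2\}$. As $t\to\infty$, locally uniformly in $r$,
\[
\sigma^{m+1}\nabla^m\varphi_i(y)\to\Ai^{(m)}_{u_i}(r),\qquad
\sigma^{m+1}\nabla^m\widetilde\varphi_i(y)\to\Ai^{(m)}_{-u_i}(r).
\]
For $r$ bounded below and $t$ large, both left sides are bounded by $Ce^{-3r}$.
\end{lem}

\begin{proof}
Take $c\ge|u_i|+3$. In Cauchy's formula for \eqref{phi}, set $z=e^{\zeta/\sigma}$ with $\zeta=c+\mathrm i\eta$ and $|\eta|\le\pi\sigma$. Then
\[
\sigma^{m+1}\nabla^m\varphi_i(y)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\big(\sigma(1-e^{\zeta/\sigma})\big)^m e^{H(\zeta)-r\zeta}\,d\eta,
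\]
where
\[
H(\zeta)=x_i\big(e^{\zeta/\sigma}-1-\zeta/\sigma\big)-t\big(e^{-\zeta/\sigma}-1+\zeta/\sigma\big).
\]
By Taylor's formula, $H(\zeta)\to\zeta^3/3+u_i\zeta^2$ locally uniformly. Moreover,
\[
\operatorname{Re}H(\zeta)=H(c)-\big(x_ie^{c/\sigma}-te^{-c/\sigma}\big)\big(1-\cos(\eta/\sigma)\big).
\]
The first factor in the product is $2\sigma^2(u_i+c+o(1))\ge\sigma^2$. So the integrand is bounded by $C(1+|\eta|)^me^{-cr-2\eta^2/\pi^2}$, which gives the stated bound.

By dominated convergence, the limit is
\[
\frac1{2\pi\mathrm i}\int_{c+\mathrm i\R}(-\zeta)^me^{\zeta^3/3+u_i\zeta^2-r\zeta}\,d\zeta=\Ai_{u_i}^{(m)}(r).
\]
Exchanging $x_i$ and $t$ changes the sign of $u_i$ and gives the statement for $\widetilde\varphi_i$.
\end{proof}

Let $d(p)$ be $1$ for $p\in\{f_1,g_1\}$, $-1$ for $p\in\{f_3,g_3\}$, and $0$ otherwise.

\begin{lem}\label{entries}
For $\varepsilon\in\{0,1\}$, the entries $\sigma^{1+d(p)+d(q)}K(p,q)$ converge locally uniformly to $\widetilde K(p,q)$, taken at $s_1=r_1$ and $s_2=r_2$. They satisfy \eqref{bound} in the rescaled variables, uniformly for large $t$.
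\end{lem}

\begin{proof}
Put
\[
\Phi(y)=\sum_{y'<y}\varphi_2(y')=1-\sum_{y'\ge y}\varphi_2(y'),
\]
and define $\widetilde\Phi$ from $\widetilde\varphi_1$ in the same way. By Lemma \ref{bessel}, these functions are bounded for $r$ bounded below. The values $\Phi(n'+l)$ and $\widetilde\Phi(n+l)$ converge to $\alpha_{f_3}$ and $\beta_{g_3}$ in the variable $l/\sigma$.

Let $(p,q)\ne(f_3,g_3)$. By \eqref{poisson}, $K(p,q)$ is a sum over $l\ge1$, minus a Poisson term when $p$ has time $2$ and $q$ has time $1$. After rescaling, the sum is a Riemann sum with at least one exponentially decaying factor. By Lemma \ref{bessel} it converges to $\int_0^\infty\alpha_p\beta_q$, and it obeys the first bound in \eqref{bound}. The rescaled Poisson terms are
\[
\sigma\Pb(N_k=y-y'),\qquad\Pb(N_k<n'-y'),\qquad\Pb(N_k>y-n).
\]
They are bounded. By the local and ordinary central limit theorems, they converge to $G'(r-r')$, $G(r_2-r')$ and $G(r_1-r)$.

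It remains to treat $K(f_3,g_3)=-\sum_{l\le0}\Phi(n'+l)\widetilde\Phi(n+l)$. For every integer $M$,
\[
-\sum_{l\le0}\one_{l>M}=\sum_{l\ge1}(\one_{l>M}-1)+M .
\]
Take $M=\max(X-n',Y-n)=Y-n+(X-Y+n-n')^+$, and sum over $X,Y\in\Z$ against the signed weight $\varphi_2(X)\widetilde\varphi_1(Y)$. This weight has total mass one. Under it, $Y$ has mean $x+t$ by \eqref{phi}, and $X-Y$ has the law of $N_k$ by \eqref{poisson}. Hence
\[
K(f_3,g_3)=\sum_{l\ge1}\big(\Phi(n'+l)\widetilde\Phi(n+l)-1\big)+x+t-n+\E(N_k+n-n')^+ .
\]
After division by $\sigma$, this converges to $\widetilde K(f_3,g_3)$.
\end{proof}

\subsection{Asymptotic limit of the Fredholm determinant}
\begin{prop}\label{detlimit}
Locally uniformly in $(u,r_1,r_2)$,
\[
\sigma^3D_1(n,n')\to\mathcal D\big|_{s=r},\qquad
\sigma^4(D_0-D_1)(n,n')\to-(\partial_{s_1}+\partial_{s_2})\mathcal D\big|_{s=r}.
\]
\end{prop}

\begin{proof}
Rescale the entries as in Lemma \ref{entries}. The values of $d$ on the extra labels sum to zero, so the $m$-th determinant in \eqref{Det} is multiplied by $\sigma^{m+3}$. The factor $\sigma^{-m}$ turns the sums over $\xi_1,\dots,\xi_m$ into Riemann sums. Lemmas \ref{had} and \ref{entries} and dominated convergence give the first limit.

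The determinants $D_0$ and $D_1$ differ only in the row $f_1$ and the column $g_1$. By multilinearity, $D_0-D_1$ is a sum of two bordered determinants. In one of them, $\nabla\varphi_1$ is replaced by $-\nabla^2\varphi_1$ in the row $f_1$. In the other, $\nabla\widetilde\varphi_2$ is replaced by $-\nabla^2\widetilde\varphi_2$ in the column $g_1$. This row and this column contain no Poisson term. So the same argument applies, with Lemma \ref{bessel} for $m=2$ and one more factor of $\sigma$.
\end{proof}

\subsection{Tightness}
On the event $\{Z(v)=Z(v')\}$ put
\[
x=t-Z(v),\qquad n=L((Z(v),0),v),\qquad n'=L((Z(v),0),v'),
\]
and define $(u,r_1,r_2)$ by \eqref{scale}. Let $\mathfrak m_t$ be the resulting sub-probability measure on $\R^3$. By Lemma \ref{exit}, its total mass is $\Pb(T_k\le t)$.

\begin{lem}\label{tight}
The measures $\mathfrak m_t$, $t\ge1$, are tight.
\end{lem}

\begin{proof}
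Write $Z=Z(v)$. Then $u=-Z/(2\sigma^2)$, and by \eqref{var},
\[
\sigma r_1=(h(v)-2t)-(h_0(Z)-Z),\qquad\sigma r_2=(h(v')-2t-k)-(h_0(Z)-Z).
\]
The variables $u$ and $(h(v)-2t)/\sigma$ are tight by Proposition \ref{known}(c). For each fixed $M$, Doob's inequality shows that $\sup_{|z|\le M\sigma^2}|h_0(z)-z|/\sigma$ is tight. Finally, $h(v')-h_0(k)$ has the law of $h(v)$ by translation invariance, and $(h_0(k)-k)/\sigma$ is tight.
\end{proof}

The next lemma shows that the limit law of $T_k/k^{3/2}$ has no mass at infinity. Its proof is the comparison with two nearby stationary solutions that was used for exponential weights in \cite{BBS}.

\begin{lem}\label{small}
We have $\lim_{\kappa\to0}\limsup_{t\to\infty}\Pb(Z(v)\ne Z(v'))=0$.
\end{lem}

\begin{proof}
Let $\kappa\le1$ and let $M$ be large. Take $h^\pm$ as in Proposition \ref{known}(d), with $\theta_\pm=1\pm M/\sigma$, and let $Z^\pm$ be their exit points. By Proposition \ref{known}(c) and the area preserving scaling, the exit point of $(x,t)$ for the rate $\theta_\pm$ is within a tight multiple of $\sigma^2$ of $x-t/\theta_\pm^2$. Hence, for large $t$,
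\begin{equation}\label{window}
Z^-(v')\le-M\sigma^2\le Z(v),\,Z(v')\le M\sigma^2\le Z^+(v)
\end{equation}
with probability at least $1-\delta(M)$, where $\delta(M)\to0$ as $M\to\infty$.

Let $\Delta(z)=L((z,0),v')-L((z,0),v)$. On the event \eqref{window}, formulas \eqref{var} and \eqref{quad} give, for $|z|\le M\sigma^2$,
\[
h^-(v')-h^-(v)\le\Delta(Z^-(v'))\le\Delta(z)\le\Delta(Z^+(v))\le h^+(v')-h^+(v).
\]
If the two outer increments agree, then $\Delta$ is constant on this interval. In that case $Z(v)=Z(v')$.

By Proposition \ref{known}(d), the difference of the outer increments has the law of the number of unused services in an interval of length $k$. Let $Q$ be the queue length at the start of the interval. Let $R$ be the maximum, over the interval, of services minus arrivals. An unused service requires $Q<R$. The variables $Q$ and $R$ are independent, and $\Pb(Q\ge j)=(\theta_-/\theta_+)^j$. By Doob's inequality,
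\[
\Pb(Q<R)\le\frac{2M}{\sigma}\,\E R\le\frac{2M}{\sigma}\Big(\frac{2Mk}{\sigma}+2\sqrt{2k}\Big)=8M^2\kappa+8M\sqrt\kappa .
\]
Let $t\to\infty$, then $\kappa\to0$, and then $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}
\begin{proof}[Proof of Theorem \ref{limit}]
Let $f$ be a smooth compactly supported function on $\R^3$, and put $f^+(u,r_1,r_2)=f(u,r_1+\sigma^{-1},r_2+\sigma^{-1})$. By Proposition \ref{palm}, formula \eqref{local} and summation by parts,
\[
\int f\,d\mathfrak m_t=2\sigma^2\int du\sum_{n,n'}\Big[f\cdot(D_0-D_1)(n,n')+(f-f^+)\cdot D_1(n,n')\Big]
\]
for large $t$. Write $\partial_r=\partial_{r_1}+\partial_{r_2}$ and $\partial_s=\partial_{s_1}+\partial_{s_2}$. By Proposition \ref{detlimit}, the right side converges to
\[
2\int_{\R^3}\big[-f\,\partial_s\mathcal D-(\partial_rf)\,\mathcal D\big]_{s=r}
=2\int_{\R^3}f\,\big[\partial_r\mathcal D\big]_{s=r}=2\int_{\R^3}f\,\varrho_\kappa .
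\]
In the first equality we integrated by parts, using that $\partial_r(\mathcal D|_{s=r})=[(\partial_r+\partial_s)\mathcal D]_{s=r}$.

Since the measures $\mathfrak m_t$ are positive, $\varrho_\kappa\ge0$. By Lemma \ref{tight}, they converge weakly to the measure with density $2\varrho_\kappa$. Their total masses therefore converge, which proves the limit formula.

By \eqref{mono}, the set of $x$ for which $\Lv=\Lh=L$ at $(x,t)$ is an interval. Call its length $\ell$. Proposition \ref{palm} gives $\Pb(T_k\le t)=\E(\ell-k)^+$, which is convex in $k$. So $F$ is convex, and hence continuous on $(0,\infty)$.

Lemma \ref{small} gives $F(0+)=1$. If $Z(v)=Z(v')$, then $|Z(v)|\ge\kappa\sigma^2$ or $|Z(v')-k|\ge\kappa\sigma^2$. So Proposition \ref{known}(c) gives $F(\infty)=0$. Finally, the choice $t=\tau k^{3/2}$ corresponds to $\kappa=\tfrac12\tau^{-2/3}$, and the convergence of $T_k/k^{3/2}$ follows.
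\end{proof}

\appendix
\section{Verification in small cases}

We give two direct checks, one for the determinant and one for the second shift.

First let $t=0$. Then $E(0,0)$ is the event that there is no source in $(0,x']$, which has probability $e^{-x'}$. Here $\varphi_i$ is a Poisson distribution and $\widetilde\varphi_i$ vanishes on the positive integers. Every term of \eqref{Det} with $m\ge1$ has a zero column or a repeated column. What remains is
\[
D_0(0,0)=\det\begin{pmatrix}(1-x)e^{k}&0&-e^{-x}\\-x'&-e^{-k}&\ast\\-1&0&0\end{pmatrix}=e^{-x'},
\]
as required.

Next consider the coefficient of $a\,x\,t^2$ in $\mathcal Z\sum_{n,n'}\Pb_{a,b}(E(n,n'))$. It counts configurations with one sink, one point of $\mathcal P$, and one bulk point or source with abscissa at most $x$. The event holds exactly when the point of $\mathcal P$ has abscissa at most $x$, lies lower than the sink, and is followed by at most one source. So the coefficient is $\tfrac12(1+bk)$.

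From \eqref{S}, the same coefficient is $\tfrac12(1+2bk+\tfrac12b^2k^2)$ in $\sum S_0$, and $\tfrac12(bk+\tfrac12b^2k^2)$ in $ab\sum S_1$. The difference is $\tfrac12(1+bk)$, in agreement with Proposition \ref{shift}.

\end{document}
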